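# The limiting zero distribution of Jacobi and hypergeometric polynomials with complex parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha_n/n\to A$ and $\beta_n/n\to B$. Shapiro and Solynin showed that if the zero distributions of the Jacobi polynomials $P_n^{(\alpha_n,\beta_n)}$ have a compactly supported limit, and $1+A+B\ne0$, then its Cauchy transform satisfies a quadratic equation. For every $(A,B)\in\mathbb C^2$ we find all probability measures that solve this equation, give a necessary and sufficient condition for convergence, and identify the limit. We also prove convergence, with a minimax formula for the limit, for hypergeometric polynomials ${}_{d+1}F_d$ of every order with non-resonant complex parameters.

## 1. Introduction

For a nonzero polynomial $f$ of degree at most $n$, let $\mu(f)$ be the probability measure on the sphere $\widehat{\mathbb C}$ with mass $1/n$ at each zero, where $\infty$ is a zero of multiplicity $n-\deg f$. Convergence of measures is weak convergence on $\widehat{\mathbb C}$, and $n$ may run through any infinite set of positive integers. Put $\mathcal C_\mu(z)=\int_{\mathbb C}(z-t)^{-1}d\mu(t)$. We consider
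$$P_n=P_n^{(\alpha_n,\beta_n)}\not\equiv0,\qquad \alpha_n/n\to A,\quad \beta_n/n\to B,\qquad \mu_n=\mu(P_n).\tag{1}$$

Theorem 1 of Shapiro and Solynin [SS] assumes that $1+A+B\neq0$ and that $\mu_n$ converges to a measure $\mu$ with compact support in $\mathbb C$. It concludes that
$$(1-z^2)\,\mathcal C_\mu^2-\big((A+B)z+A-B\big)\,\mathcal C_\mu+A+B+1=0\quad\text{a.e.}\tag{2}$$
Call a probability measure on $\widehat{\mathbb C}$ satisfying (2) a *solution*. Their theorem does not say whether the limit exists, or which solution it is.

### Previous results

- For real $(A,B)$ in the regions where the zeros fill one arc, the limit was found in [GS, MMO, MO].
- Kuijlaars and Martínez-Finkelshtein [KM] treated the real triangle $A,B>-1$, $A+B<-1$. They showed that the limit depends on the exponential rates at which $\alpha_n$, $\beta_n$ and $\alpha_n+\beta_n$ approach the integers. They note that their method applies to the other open real regions, but that the transition lines present additional difficulties.
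- Particular families in the transition cases were treated in [DG, AB1, LMM], among others.
- Martínez-Finkelshtein, Martínez-González and Thabet [MMT] proved convergence for $\alpha_n=nA$, $\beta_n=nB$ with $A\notin\mathbb R$ and $B>0$.
- For $A,B\notin\mathbb R$ with $A+B\ne-1,-2$, Chouikhi and Thabet [CT] constructed the trajectory that should carry the limit. Convergence is a hypothesis there.
- For hypergeometric polynomials of higher order, Abathun and Bøgvad [AB2] derived an algebraic equation for possible limits. Martínez-Finkelshtein, Morales and Perales [MMP] computed the limiting $S$-transform for real parameters. This gives the moments, which in general do not determine a measure in the plane.

### Jacobi polynomials

Put
$$(p_1,p_2,p_3)=(1,-1,\infty),\qquad (A_1,A_2,A_3)=(A,B,-2-A-B),$$
$$(\alpha_{1,n},\alpha_{2,n},\alpha_{3,n})=(\alpha_n,\beta_n,-2n-1-\alpha_n-\beta_n),$$
$$J=\{j:A_j\ne0\},\qquad R=\{j:A_j\in[-1,0)\}.$$
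Equation (2) is equivalent to $(\mathcal C_\mu+\varphi)^2=q$, where
$$\varphi=\frac{A}{2(z-1)}+\frac{B}{2(z+1)},\qquad q=\frac{D(z)}{4(z^2-1)^2},$$
$$D(z)=\big((A+B)z+A-B\big)^2+4(A+B+1)(z^2-1).$$
Let $Z\subset\widehat{\mathbb C}$ consist of the two zeros of the quadratic $D$. They coincide exactly when some $A_j=-1$. Also, $p_j\in Z$ exactly when $A_j=0$.

For $j\in J$, the *regular branch* at $p_j$ is the root of (2) that is holomorphic at $p_j$ if $j=1,2$, or asymptotic to $1/z$ if $j=3$.

A *trajectory* is a maximal curve along which $q\,dz^2<0$. Let $\Gamma$ be the closure of the union of the trajectories issuing from $Z$. If $A_j$ is real and nonzero, then $p_j$ lies in a simply connected component $\Omega_j$ of $\widehat{\mathbb C}\setminus\Gamma$ (see §3). Let $g_j$ be its Green function with pole $p_j$, extended by zero, and put $G_j=|A_j|g_j$. Let $\omega_j^r$ be the harmonic measure of $\{G_j>r\}$ at $p_j$, with $\omega_j^\infty=\delta_{p_j}$.

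Finally, for $j\in J$ define
$$\rho_{j,n}=-\frac1n\log\min\big\{1,\operatorname{dist}(\alpha_{j,n},\{-1,\dots,-n\})\big\},\qquad r_{j,n}=\rho_{j,n}-\min_{i\in J}\rho_{i,n}.$$
The proof will show that the last minimum is finite for large $n$.

**Theorem 1.** *Let $(A,B)\in\mathbb C^2$ be arbitrary.*

**(a)** *Exactly one solution $\mu^0$ gives no mass to $\bigcup_{j\in R}\Omega_j$. On each component of $\widehat{\mathbb C}\setminus\Gamma$, its Cauchy transform is the continuation of the regular branch from the centre, or from either end, of that component. It depends continuously on $(A,B)$. The solutions of (2) are exactly the measures*
$$\mu^{\mathbf r}=\mu^0+\sum_{j\in R}|A_j|\,(\omega_j^{r_j}-\omega_j^0),\qquad \mathbf r\in[0,\infty]^R,\quad \sum_{j:\,r_j>0}|A_j|\le1.\tag{3}$$
*They are distinct, and each is the limit of some sequence (1).*

**(b)** *For a sequence (1), $\mu_n$ converges if and only if $r_j=\lim r_{j,n}$ exists in $[0,\infty]$ for every $j\in R$. The limit is then $\mu^{\mathbf r}$.*

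**(c)** *Every sequence (1) converges if and only if $R=\emptyset$. In that case the limit is the measure $\pi^{-1}|\sqrt q\,dz|$ on a single trajectory joining the two points of $Z$.*

**(d)** *If $\mu_n\to\mu$, every limit point of zeros lies in $\operatorname{supp}\mu\cup Z$. If moreover $(A+1)(B+1)(A+B+1)\ne0$, the zero sets converge to $\operatorname{supp}\mu$ in the Hausdorff metric of $\widehat{\mathbb C}$.*

Theorem 1 removes the three hypotheses of [SS]: existence of the limit, compactness of its support, and $1+A+B\ne0$. Beyond the other results above, it covers all non-real parameters, all transition cases and all approximating sequences. It also gives the necessity in (b) and the classification in (a).

The set $Z$ cannot be omitted in (d). The polynomial $P_n^{(1-n,n)}$ is a nonzero multiple of $(z-1)^{n-1}((2n+1)z-1)$, so $\mu=\delta_1$ while one zero tends to $0$. This example disproves Conjecture 2(ii) of [SS] as stated, and (d) gives its correct form for Jacobi polynomials.

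### Higher order

Let $d\ge1$ and
$$F_n(z)={}_{d+1}F_d(-n,a_{1,n},\dots,a_{d,n};\,b_{1,n},\dots,b_{d,n};\,z).$$
Write $\lambda_n=(a_{1,n},\dots,a_{d,n},b_{1,n},\dots,b_{d,n})$. Assume that $\lambda_n/n\to\lambda=(a_1,\dots,a_d,b_1,\dots,b_d)\in\mathbb C^{2d}$, where
$$a_i\ne0,\qquad b_j\ne-1,\qquad a_i\ne b_j\qquad\text{for all }i,j.\tag{4}$$
Let $\Lambda=\{m\in\mathbb Z^{2d}:m\cdot\lambda\in\mathbb R\}$. Call $(\lambda_n)$ *non-resonant* if
$$\Big|\sum_{m\in\Lambda}c_me^{2\pi i\,m\cdot\lambda_n}\Big|^{1/n}\to1$$
for every nonzero, finitely supported family of integers $c_m$.

Let $Y=(\mathbb C\setminus\{0,1\})^d$. Let $\widetilde Y$ be its $\mathbb Z^{2d}$-cover on which
$$\ell=\Big(\log\tfrac{t_1}{1-t_1},\dots,\log\tfrac{t_d}{1-t_d},\ \log(1-t_1),\dots,\log(1-t_d)\Big)$$
is single-valued. The product of $d$ Pochhammer double loops lifts to a compact $d$-cycle $\mathcal P$ in $\widetilde Y$. With $T=t_1\cdots t_d$, define
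$$H_z=\log|1-zT|+\operatorname{Re}(\lambda\cdot\ell),\qquad U(z)=\inf_{c}\,\max_{c}H_z,$$
where $c$ runs over the integral cycles homologous to $\mathcal P$ in $\widetilde Y$.

**Theorem 2.** *Assume (4).*

**(a)** *For every non-resonant sequence, $\mu(F_n)$ converges to a measure $\nu$ that depends only on $\lambda$. On $\mathbb C$ we have $\nu=\frac1{2\pi}\Delta U$, and $x=z\,\mathcal C_\nu(z)$ satisfies*
$$z(x-1)\prod_j(x+a_j)=x\prod_j(x+b_j)\quad\text{a.e.}\tag{5}$$
*All limit points of zeros lie in the union of a finite set and countably many analytic arcs. Along each arc, $\operatorname{Re}\big((x-x')\,dz/z\big)=0$ for two distinct roots $x,x'$ of (5).*

**(b)** *If the imaginary parts of the coordinates of $\lambda$ are linearly independent over $\mathbb Q$, every sequence with $\lambda_n/n\to\lambda$ is non-resonant. For any $\lambda$ and any such sequence, $(\lambda_n+\tau)$ is non-resonant for almost every $\tau\in\mathbb R^{2d}$.*

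So in every order, convergence is unconditional for almost every $\lambda$. Theorem 1 shows that some non-resonance condition is needed for general $\lambda$. We do not classify the resonant sequences for $d\ge2$.

The link between algebraic Cauchy transforms and trajectories is well known [BR, MR, SS]. So is the Morse-theoretic decomposition of integration cycles; see [BMP, MHMT], and [W] for an application to zeros. The main additional step for Theorem 1 is to show that a solution is determined by the values of its potential at the points $p_j$, and that these values pass to the limit. For Theorem 2 we must handle critical values that may be dense in $\mathbb R$.

## 2. Potentials and the algebraic equation

A *potential* of a probability measure $\mu$ on $\widehat{\mathbb C}$ is a function
$$u(z)=\int\log\frac{|z-t|}{\sqrt{1+|t|^2}}\,d\mu(t)+\text{const},$$
where the integrand is $0$ at $t=\infty$. It is *normalized* if the constant is $0$. It is subharmonic, belongs to $W^{1,1}_{\rm loc}(\mathbb C)$, and satisfies $2\partial u=\mathcal C_\mu$.

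The kernels of $u$ and $\mathcal C_\mu$ depend continuously on $t\in\widehat{\mathbb C}$ as elements of $L^1_{\rm loc}$. Hence convergence of measures implies $L^1_{\rm loc}$ convergence of normalized potentials and of Cauchy transforms.

**Lemma 3.** *If $\deg f_n\le n$ and $\mu(f_n)\to\mu$, then $f_n^{(k)}/(n^kf_n)\to\mathcal C_\mu^k$ locally in measure for every $k$.*

*Proof.* Put $y_i=1/(n(z-z_i))$, where $z_i$ are the finite zeros of $f_n$. Then $\sum y_i\to\mathcal C_\mu$ in $L^1_{\rm loc}$. The quotient $f_n^{(k)}/(n^kf_n)$ is the sum of $y_{i_1}\cdots y_{i_k}$ over $k$-tuples of distinct indices. For $k\geq 2$ it differs from $(\sum y_i)^k$ by at most
$$\binom k2\Big(\sum|y_i|^2\Big)\Big(\sum|y_i|\Big)^{k-2}.$$
Here $\sum|y_i|$ is bounded in $L^1_{\rm loc}$. Also $(\sum|y_i|^2)^{3/4}\le\sum|y_i|^{3/2}$, which is $O(n^{-1/2})$ in $L^1_{\rm loc}$. ∎

Apply this to the Jacobi equation
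$$y''+\Big(\frac{\alpha_n+1}{z-1}+\frac{\beta_n+1}{z+1}\Big)y'-\frac{n(n+\alpha_n+\beta_n+1)}{z^2-1}\,y=0.\tag{6}$$
It follows that every subsequential limit of $\mu_n$ is a solution. In particular, solutions exist.

**Symmetry.** Let $\sigma(z)=(z+3)/(z-1)$. The following identities are classical [Sz, §§4.1, 4.22]:
$$P_n^{(\alpha,\beta)}(z)=(-1)^nP_n^{(\beta,\alpha)}(-z)=\Big(\frac{1-z}2\Big)^nP_n^{(-2n-1-\alpha-\beta,\,\beta)}(\sigma(z)).$$
They permute the points $p_j$ together with the parameters $\alpha_{j,n}$.

Under $\sigma$, a potential $u$ is replaced by $u\circ\sigma+\log|(z-1)/2|$. Substitution shows that $(\mathcal C_\mu+\varphi)\,dz$ transforms as a one-form. Moreover $q\,dz^2$ is the unique quadratic differential that is holomorphic off the $p_j$ and has at most double poles there with leading coefficients $A_j^2/4$. So the symmetries carry solutions to solutions. They also permute the values
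$$u[p_1]=u(1),\qquad u[p_2]=u(-1),\qquad u[p_3]=\limsup_{z\to\infty}\big(u(z)-\log|z/2|\big).$$
It therefore suffices to prove local statements at $p_j$ for $j=1$.

## 3. The structure of solutions

We use Jenkins' Basic Structure Theorem and Three Pole Theorem [Je, Theorems 3.5, 3.6]. Consider a quadratic differential on the sphere with at most three poles, all of order at most two, and with at least one zero or simple pole. These theorems say that its critical trajectories form a finite graph, whose complement consists of finitely many strip, circle and ring domains.

Ring domains cannot occur. In each of the two discs bounded by a closed trajectory, the orders of the critical points sum to $-2$ [St, §14]. One of these discs contains at most one pole. It therefore contains a double pole and no other critical point. But a ring domain has a zero or simple pole on each side.

Thus the components of $\widehat{\mathbb C}\setminus\Gamma$ are of two kinds.

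- *Circle domains* $\Omega_j$, one for each real nonzero $A_j$. Their trajectories are the level curves of $g_j$, and $q=(A_j\,\partial g_j)^2$ there.
- *Strip domains*, which $\int\sqrt q\,dz$ maps onto vertical strips. Their trajectories tend at both ends to points $p_j$ with $A_j\notin\mathbb R$.

The differential $q\,dz^2$ has no zero or simple pole only when $(A_1,A_2,A_3)$ is a permutation of $(-1,-1,0)$. The same description then holds directly. For $A=B=-1$ we have $q=(z^2-1)^{-2}$ and $Z=\{\infty\}$. Here $\Gamma=i\mathbb R\cup\{\infty\}$ is the trajectory through $Z$, and $\Omega_1,\Omega_2$ are half-planes.

**Local form.** Let $u$ be a potential of a solution $\mu$. Near a point outside $Z\cup\{p_1,p_2,p_3\}$, put
$$\xi+i\eta=\int\sqrt q\,dz,\qquad v=u+\operatorname{Re}\int\varphi\,dz.$$
Equation (2) says that $v_\xi-iv_\eta=\pm1$ a.e. Hence $v$ depends only on $\xi$. Being subharmonic, it is convex in $\xi$. Therefore
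$$v=\pm\xi+c\qquad\text{or}\qquad v=|\xi-\xi_0|+c.\tag{7}$$
This holds everywhere in the neighbourhood, since subharmonic functions that agree a.e. are equal. In the second case, $\mu$ is locally the measure $\pi^{-1}|\sqrt q\,dz|$ on the trajectory $\xi=\xi_0$.

**Proposition 4.** *There is a function $u^0$, depending only on $(A,B)$, such that every potential of a solution $\mu$ has the form*
$$u=u^0+c-\sum_{j\in R}\min(G_j,r_j)\quad\text{a.e.}\tag{8}$$
*The numbers $r_j\in[0,\infty]$ are determined by $\mu$ and satisfy $\sum_{r_j>0}|A_j|\le1$. Put $r_j=0$ for $j\in J\setminus R$. Then $\min_{j\in J}r_j=0$, the numbers $u^0[p_j]$ are finite for $j\in J$, and*
$$u[p_j]=u^0[p_j]+c-r_j\qquad(j\in J).\tag{9}$$

*Proof.* Suppose first that $A_1\notin\mathbb R$. Near $1$ the trajectories are logarithmic spirals or radii in a suitable coordinate [St, §7]. So $1$ has a neighbourhood $N$ in which every other point is joined to $1$ by an arc of a trajectory.

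Let $F$ be a primitive of the regular branch in $N$. By (7), the subharmonic function $u-\operatorname{Re}F$ is constant on each such arc. A curve is non-thin at its endpoint [Ra, Theorem 3.8.3], so this constant equals $(u-\operatorname{Re}F)(1)$. Thus $u-\operatorname{Re}F$ is a finite constant in $N$.

On a strip domain, $v$ is a function of $\xi$ alone, and every trajectory enters such a neighbourhood $N$ at both ends. Hence $v$ is affine in $\xi$, and $2\partial u$ is the continuation of the regular branch from either end.

Now let $A_1$ be real and nonzero, and let $F$ be a primitive of the regular branch on $\Omega_1$. The other branch exceeds the regular one by $2A_1\partial g_1$. By (7), $u-\operatorname{Re}F=V(g_1)$, where $V$ is convex on $(0,\infty)$ with slopes in $\{0,A_1\}$. Since $u$ is bounded above near $1$, the function $V$ is nonincreasing. If $A_1>0$, it is constant. If $A_1<0$, then
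$$u-\operatorname{Re}F=\text{const}-\min(G_1,r_1)$$
for a unique $r_1\in[0,\infty]$. We have $\mu(\Omega_1)=|A_1|$ if $r_1>0$, and $\mu(\Omega_1)=0$ otherwise.

Since $\mu$ has mass one, $r_j>0$ is possible only for $j\in R$, and $\sum_{r_j>0}|A_j|\le1$. Since $\sum_{j\in J}|A_j|\ge2$, some $r_j$ with $j\in J$ vanishes.

Each $\min(G_j,r_j)$ is locally a difference of subharmonic functions. So $u+\sum_{j\in R}\min(G_j,r_j)$ lies in $W^{1,1}_{\rm loc}(\mathbb C)$. Off the null set $\Gamma$, its gradient is given by the regular branches and does not depend on $\mu$. Hence this function does not depend on $\mu$, up to an additive constant. Call it $u^0$. For $j\in J$ it is harmonic near $p_j$, after subtracting $\log|z|$ if $j=3$. This gives (8) and (9). ∎

**Lemma 5.** *If $R=\emptyset$, the solution is unique. It equals $\pi^{-1}|\sqrt q\,dz|$ on one trajectory joining the two points of $Z$.*

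*Proof.* Uniqueness follows from Proposition 4. Its proof shows that $\operatorname{supp}\mu$ lies in $\Gamma$ and avoids the points $p_j$, $j\in J$.

The two points of $Z$ are distinct, and each is a simple zero or a simple pole of $q\,dz^2$. Near such a point $z_0$, which we may assume finite, $\nabla u=O(|z-z_0|^{-1/2})$. So $u$ is continuous there and $\mu$ has no atom.

By (7), $\mu$ is therefore $\pi^{-1}|\sqrt q\,dz|$ on a graph with vertex set $Z$ whose edges are trajectories. The branch $\mathcal C_\mu+\varphi$ of $\sqrt q$ changes sign exactly across these edges. Since $\sqrt q$ has monodromy $-1$ around each vertex, both vertices have odd degree. The degree is at most three.

Suppose the graph is not a single edge. Then it consists of three parallel edges, or of one edge with a loop at one or both ends. In either case, a loop or a pair of edges bounds a Jordan domain that contains no point of $Z$ and that no trajectory from $Z$ enters. This domain is a component of $\widehat{\mathbb C}\setminus\Gamma$ with no double pole on its boundary. So it is a circle domain $\Omega_j$.

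In $\Omega_j$ we have locally $v=-\frac12A_jg_j+\text{const}$. By (7), $v$ has a local minimum along $\partial\Omega_j\setminus Z$, so $A_j<0$. The residue of $\sqrt q\,dz$ at $p_j$ gives
$$1\ge\mu(\partial\Omega_j)=\frac1\pi\oint_{\partial\Omega_j}|\sqrt q\,dz|=|A_j|.$$
Thus $j\in R$, a contradiction. ∎

## 4. Which solution is the limit

**Lemma 6.** *Suppose $\mu_n\to\mu$ in (1), and let $u_n,u$ be the normalized potentials. Then $u_n[p_j]\to u[p_j]$ in $[-\infty,\infty)$ for every $j\in J$.*

*Proof.* Take $j=1$. The sub-mean value inequality gives $\limsup u_n(1)\le u(1)$.

Write $u_n=\frac1n\log|f_n|$, where $f_n=\sum_k t_k(z-1)^k$ is a multiple of $P_n$. By (6),
$$2(k+1)(k+\alpha_n+1)\,t_{k+1}=(n-k)(n+k+\alpha_n+\beta_n+1)\,t_k.$$
Put $\delta=\min(1,|A|/2)>0$. For large $n$ and $k\le\delta n$, the recurrence gives $|t_k|\le|t_0|(Kn)^k/k!$ with $K$ independent of $n$. The $u_n$ are locally uniformly bounded above, so Cauchy's estimate gives $|t_k|\le M^n$ for all $k$, with $M$ independent of $n$. Hence
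$$|f_n(z)|\le|t_0|e^{Kn\varepsilon}+2M^n\varepsilon^{\delta n}\qquad\text{for }|z-1|\le\varepsilon<\tfrac12.$$
It follows that
$$u(1)\le\max\{\liminf u_n(1)+K\varepsilon,\ \log M+\delta\log\varepsilon\}.$$
Now let $\varepsilon\to0$. ∎

We have $P_n^{(\alpha,\beta)}(1)=\frac1{n!}\prod_{k=1}^n(\alpha+k)$. By symmetry, there are real constants $c_n$, independent of $j$, such that
$$u_n[p_j]=c_n+\frac1n\log\frac{\prod_{k=1}^n|\alpha_{j,n}+k|}{n!}=c_n+\kappa(A_j)-\rho_{j,n}+o(1),$$
where $\kappa(s)=1+\int_0^1\log|s+t|\,dt$.

To see the second equality, remove the smallest factor, which contributes $-\rho_{j,n}+o(1)$. The remaining factors give a Riemann sum. The $m$-th smallest factor is at least $(m-1)/2$, so the remaining terms with $|\alpha_{j,n}+k|<\varepsilon n$ contribute only $O(\varepsilon\log(1/\varepsilon))$ to that sum.

Combining this with Lemma 6 and (9), we obtain the following. Whenever $\mu_n$ converges to a solution with parameters $\mathbf r$, there are real constants $c_n'$ such that
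$$c_n'+\kappa(A_j)-\rho_{j,n}\longrightarrow u^0[p_j]-r_j\qquad(j\in J).\tag{10}$$

**Lemma 7.** *The function $u^0$ is a potential of a solution $\mu^0$, which depends continuously on $(A,B)$. The number $u^0[p_j]-\kappa(A_j)$ is the same for all $j\in J$.*

*Proof.* Take any parameters $(A^{(m)},B^{(m)})\to(A,B)$ for which all three numbers $A^{(m)}_j$ are non-real. Let $\mu^{(m)}$ be the corresponding solutions from Lemma 5. Pass to a subsequence with $\mu^{(m)}\to\mu$. The Cauchy transforms converge in $L^1_{\rm loc}$, so $\mu$ is a solution for $(A,B)$. Let $\mathbf r$ be its parameters.

We claim that $\mathbf r=0$. Suppose $r_j>0$, and choose $0<s<s'<r_j$. The compact annulus $K=\{s\le G_j\le s'\}$ has $\mu(K)=0$, whereas $\mu(\{G_j>s'\})=|A_j|>0$.

For large $m$, the arc $\operatorname{supp}\mu^{(m)}$ therefore meets $\{G_j>s'\}$. Its endpoints tend to $Z$, so they lie outside $\{G_j\ge s\}$. Hence the arc crosses $K$. Its density with respect to arc length is uniformly bounded below on $K$, because $q$ has no zero there. So $\mu^{(m)}(K)$ is bounded below by a positive constant. This contradicts $\mu(K)=0$ and proves the claim.

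Thus $\mu$ has potential $u^0$, and we call it $\mu^0$. We have shown that $\mu^{(m)}\to\mu^0$ for every approximating sequence taken from a dense set of parameters. This implies continuity in $(A,B)$.

For fixed $m$, the zero measures of $P_n^{(nA^{(m)},nB^{(m)})}$ converge to $\mu^{(m)}$, by Lemma 3 and uniqueness. Choose $n_m\to\infty$ so fast that the diagonal sequence converges to $\mu^0$ and $n_m|\operatorname{Im}A_j^{(m)}|\ge1$ for all $j$. This is a sequence (1) with all $\rho_{j,n}=0$ and $\mathbf r=0$. Now (10) gives the last assertion. ∎

**Proof of Theorem 1(a)–(c).** Take Laplacians in (8), using
$$\tfrac1{2\pi}\Delta\min(G_j,r)=|A_j|(\omega_j^0-\omega_j^r).$$
The mass at infinity is fixed by the total mass. So every solution has the form (3). The restriction of $\mu^{\mathbf r}$ to $\Omega_j$ determines $r_j$, so these measures are distinct.

Suppose $\mu_n\to\mu^{\mathbf r}$ along a subsequence. By (10) and Lemma 7, there are real constants $c_n''$ with $\rho_{j,n}-c_n''\to r_j$ for all $j\in J$. Since $\min_Jr_j=0$, we get $\min_J\rho_{j,n}-c_n''\to0$. So this minimum is eventually finite, and $r_{j,n}\to r_j$ along the subsequence. The space of probability measures on $\widehat{\mathbb C}$ is compact, and (b) follows.

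Next we realize every $\mathbf r$ allowed in (3). The set $S=\{j:r_j>0\}$ is a proper subset of $J$. For $j\in S$ put
$$\alpha_{j,n}=-\lfloor n|A_j|\rfloor+e^{-nr_j}.$$
Recall that the three parameters must sum to $-2n-1$.

If $|S|=2$, the remaining parameter is real and at most $-n-1$, because $\sum_S|A_j|\le1$. If $|S|\le1$, put $\alpha_{j,n}=nA_j+i\sqrt n$ for all but one of the indices outside $S$. Then every parameter with index outside $S$ has imaginary part of modulus at least $1$ for large $n$.

In both cases, for large $n$, we have $\rho_{j,n}=r_j$ for all $j\in J$. Also $P_n\not\equiv0$, because $\prod_{k=1}^n(\alpha_{j,n}+k)\ne0$ for $j\notin S$. By (b), $\mu_n\to\mu^{\mathbf r}$. In particular $\mu^{\mathbf r}$ is a solution. This completes (a).

If $R=\emptyset$, then (c) follows from (b) and Lemma 5. If $R\ne\emptyset$, there are at least two admissible vectors $\mathbf r$. Interleaving the corresponding sequences gives a divergent one. ∎

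## 5. Proof of Theorem 1(d)

Let $z_0\notin\operatorname{supp}\mu\cup Z$. Suppose that $P_n(z_n)=0$ and $z_n\to z_0$ along a subsequence.

*Case 1: $z_0$ is none of the $p_j$.* Removing the first-order term from (6) gives $w''=n^2q_nw$, where $q_n\to q$ uniformly near $z_0$ and $q(z_0)\ne0$. The Liouville–Green theorem [Ol, Ch. 6, §11] gives solutions
$$q_n^{-1/4}\exp\Big(\pm n\int_{z_0}^z\sqrt{q_n}\Big)\big(1+O(1/n)\big)$$
on a fixed small disc. So (6) has a basis $y_n^\pm$ with
$$\tfrac1n\log|y_n^\pm|\to h_\pm=\operatorname{Re}\int_{z_0}^z(-\varphi\pm\sqrt q)\,dz$$
uniformly on that disc.

Since $P_n(z_n)=0$, the polynomial $P_n$ is a multiple of $y_n^++k_ny_n^-$ with $|k_n|^{1/n}\to1$. Hence $\mu=\frac1{2\pi}\Delta\max(h_+,h_-)$ near $z_0$. This puts $z_0$ in $\operatorname{supp}\mu$, a contradiction.

*Case 2: $z_0=p_j$.* Then $j\in J$, and we may take $j=1$. Let $x_1,\dots,x_N$ be the zeros of $P_n$ in a fixed small disc about $1$. Then $N\geq1$ and $N=o(n)$. By Case 1, $\max_i|x_i-1|\to0$.

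A zero at $1$ would have multiplicity $-\alpha_n$, which is not $o(n)$. So the $x_i$ differ from $1$ and are simple. Evaluating (6) at $x_i$ gives
$$\sum_{k\le N,\ k\ne i}\frac2{x_i-x_k}+\frac{\alpha_n+1}{x_i-1}=O(n).$$
Multiply by $x_i-1$ and sum over $i$. This gives $N(N-1)+N(\alpha_n+1)=o(nN)$. Hence $A=0$, a contradiction.

Finally, suppose no $A_j$ equals $-1$. Then $\sqrt q$ is branched at both points of $Z$, so $Z\subset\operatorname{supp}\mu$. Every point of $\operatorname{supp}\mu$ is a limit of zeros, by weak convergence. Hausdorff convergence follows. ∎

## 6. Proof of Theorem 2

We first prove (a), so let $(\lambda_n)$ be non-resonant.

### Step 1. The integral

Consider the holomorphic $d$-form
$$\varpi_n(z)=(1-zT)^n\,e^{\lambda_n\cdot\ell}\,\bigwedge_j\frac{dt_j}{t_j(1-t_j)}$$
on $\widetilde Y$, and put $I_n(z)=\int_{\mathcal P}\varpi_n(z)$. Expand $(1-zT)^n$ and use Pochhammer's beta integral. With the standard lift $\mathcal P$, this gives $I_n(z)=I_n(0)F_n(z)$ and
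$$I_n(0)=\prod_j(1-e^{2\pi ia_{j,n}})(1-e^{2\pi i(b_{j,n}-a_{j,n})})\frac{\Gamma(a_{j,n})\Gamma(b_{j,n}-a_{j,n})}{\Gamma(b_{j,n})}.$$

Let $s_n$ be one of $a_{j,n}$, $b_{j,n}$, $b_{j,n}-a_{j,n}$. Then $\operatorname{dist}(s_n,\mathbb Z)\ge e^{-o(n)}$. This is clear if $\lim s_n/n\notin\mathbb R$, and follows from non-resonance otherwise. Stirling's formula and the reflection formula give $\log|\Gamma(s_n)|=\operatorname{Re}s_n\log n+O(n)$. The terms containing $\log n$ cancel in the product, so
$$\log|I_n(0)|=O(n).\tag{11}$$

The form $\varpi_n(z)$ is closed, so we may integrate it over any cycle homologous to $\mathcal P$. Hence
$$\limsup\tfrac1n\log|I_n(z)|\le U(z).\tag{12}$$

### Step 2. Critical points

Fix $z\ne0,1$. Let $X=Y\setminus\{zT=1\}$, and let $\widetilde X$ be its preimage in $\widetilde Y$. Consider
$$\Phi=N\log(1-zT)+\lambda\cdot\ell,$$
where $N$ is near $1$. The form $d\Phi$ is single-valued on $X$, and $\operatorname{Re}\Phi=H_z$ when $N=1$. With $x=NzT/(zT-1)$,
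$$t_j\,\partial_{t_j}\Phi=x+a_j-(b_j-a_j)\frac{t_j}{1-t_j}.$$
So the critical points are given by
$$t_j=\frac{x+a_j}{x+b_j},\qquad z(x-N)\prod_j(x+a_j)=x\prod_j(x+b_j).\tag{13}$$
The equation for $x$ has degree $d+1$. By (4), its roots avoid $0$, $N$, $-a_j$ and $-b_j$, so each root gives a point of $X$. By continuity of roots, the critical points stay in a compact subset of $X$ when $(\lambda,N)$ is slightly perturbed.

Now set $N=1$. In the coordinates $\log t_j$, the Hessian at a critical point has entries $h_0+\delta_{jk}h_j$, where
$$\frac1{h_0}=\frac1x-\frac1{x-1},\qquad \frac1{h_j}=\frac1{x+b_j}-\frac1{x+a_j}.$$
Its determinant is $h_0h_1\cdots h_d\,\Psi'(x)/\Psi(x)$, where
$$\Psi(x)=\frac{x\prod_j(x+b_j)}{(x-1)\prod_j(x+a_j)}.$$
Let $E_0$ be the finite set consisting of $0$, $1$ and the critical values of $\Psi$. For $z\notin E_0$, all critical points are nondegenerate.

On a disc avoiding $E_0$, the critical values of $H_z$ on $\widetilde X$ form countably many harmonic functions $h(z)$. Each satisfies $2\partial h=x(z)/z$, where $x(z)$ is the corresponding root of (5).

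Let $E$ be the union of $E_0$ and the set of $z$ at which two critical points lying over *different* points of $X$ have equal height. Then $E\setminus E_0$ is a countable union of arcs of the kind described in the theorem. In particular, $E$ has zero area.

### Step 3. Confining the gradient flow

Fix $z\notin E$ with $U(z)>-\infty$, and write $H=H_z$.

The functions $t_j$, $1-t_j$ and $1-zT$ embed $X$ as a closed submanifold of $(\mathbb C^*)^{2d+1}$. Give $X$ the complete metric induced by $\sum|dw_k/w_k|^2$. The form $d\Phi$ is the restriction of $\sum\gamma_k\,dw_k/w_k$, whose constant coefficients $\gamma_k$ are the numbers $a_j$, $b_j-a_j$ and $1$. Hence $|\nabla H|$ is bounded.

If $|d\Phi|<\varepsilon$ at a point, then changing the coefficient vector by less than $\varepsilon$ makes that point critical. By Step 2, $|\nabla H|$ is therefore bounded below by a positive constant outside a compact subset of $X$. It has only finitely many zeros in $X$.

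Consequently the length element $|\nabla H|\,ds$ (the Agmon metric) makes $X$ a complete length space with its usual topology. The same holds for the connected cover $\widetilde X$. Let $\psi$ be the distance from a base point of $\widetilde X$ in this metric. By the Hopf–Rinow theorem for locally compact length spaces, the sublevel sets of $\psi$ are compact. Moreover, **$H+\psi$ does not increase along downward gradient lines of $H$**, because the Agmon length of such a line equals the drop in $H$.

There are only countably many critical points. Choose a noncritical value $L<U(z)$. Then choose $M$ such that no critical point has $H+\psi=M$ and
$$\mathcal P\subset W:=\{H<L\}\cup\{H+\psi<M\}\subset\widetilde Y.$$
The set $W$ is open, and $\overline W\cap\{H\ge L\}$ is compact in each range $H\geq L'>L$. In such a range, $\overline W$ contains only finitely many critical points, and none of them lies on $\partial W$.

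Let $\chi\ge0$ be smooth, equal to $0$ below $L-1$ and to $1$ above $L$. The vector field $-\chi(H)\nabla H$ is complete on $\widetilde Y$, and its forward flow preserves $W$.

### Step 4. The dominant saddle

Put $W_h=W\cap\{H<h\}$. Let $h_*$ be the infimum of those $h$ for which $\mathcal P$ is homologous in $W$ to a cycle in $W_h$. Then $h_*\ge U(z)>L$.

Since $z\notin E$, the finitely many critical points in $W$ of height $h_*$ lie over a single point of $X$. The deck transformation $\tau_m:\ell\mapsto\ell+2\pi im$ changes $H$ by $-2\pi\operatorname{Im}(m\cdot\lambda)$. So these points differ by deck transformations with $m\in\Lambda$.

Around them choose disjoint Morse balls $B_i=\{|y|<\varrho\}$ with closures in $W$, which are deck translates of one another. In the holomorphic coordinates $y$ we have $\Phi=\text{const}-\sum y_k^2$. Let $B_i'=\{|y|<\varrho/2\}$, and let $\Delta_i$ be the real disc $\{y\in\mathbb R^d:|y|\le\varrho/2\}$.

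At heights near $h_*$ we have $|\nabla H|\ge c_0>0$ on $W\setminus\bigcup B_i'$. Take $\delta<\varrho^2/8$ sufficiently small, and consider a flow line starting in $W_{h_*+\delta}$.

- If it avoids all the $B_i'$ up to time $2\delta/c_0^2$, it has entered $W_{h_*-\delta}$ by then.
- If it meets $B_i'$ and later leaves $B_i$, it has also entered $W_{h_*-\delta}$, because crossing $B_i\setminus B_i'$ costs a fixed amount of height.

So the flow carries any cycle in $W_{h_*+\delta}$ into $W_{h_*-\delta}\cup\bigcup B_i$.

The set $B_i\cap\{H<h_*-\delta\}$ deformation retracts onto the sphere $\partial\Delta_i$. By excision, $\mathcal P$ is therefore homologous in $W$ to a cycle
$$\sum_i c_i\Delta_i+c',\qquad c_i\in\mathbb Z,\quad c'\text{ a chain in }W_{h_*-\delta}.$$
By the definition of $h_*$, some $c_i$ is nonzero. Write $\Delta_i=\tau_{m_i}\Delta_1$ with distinct $m_i\in\Lambda$. For any sequence $z_n\to z$ we obtain
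$$I_n(z_n)=\Big(\sum_ic_ie^{2\pi i\,m_i\cdot\lambda_n}\Big)\int_{\Delta_1}\varpi_n(z_n)+O\big(e^{n(h_*-\delta/2)}\big).\tag{14}$$

The phases $\Phi_n=\log(1-z_nT)+\lambda_n\cdot\ell/n$ converge to $\Phi$. With $\varrho$ chosen small enough, the holomorphic Morse lemma with parameters gives coordinates $y^{(n)}\to y$ in which
$$\Phi_n=\Phi_n^*-\sum_k\big(y_k^{(n)}\big)^2,\qquad \operatorname{Re}\Phi_n^*\to h_*.$$
Replace $\Delta_1$ by the corresponding real disc in these coordinates. By Stokes' theorem, the error is an integral over a thin collar near $\partial\Delta_1$, and is $O(e^{n(h_*-\delta)})$. Laplace's method now gives
$$\int_{\Delta_1}\varpi_n(z_n)=e^{n\Phi_n^*}\,n^{-d/2}\,(C+o(1)),\qquad C\ne0.$$

By non-resonance, the sum in (14) has modulus $e^{o(n)}$. Hence $\frac1n\log|I_n(z_n)|\to h_*$. Taking $z_n=z$ and using (12) shows that $h_*=U(z)$. We have proved that
$$\tfrac1n\log|I_n(z_n)|\to U(z)\qquad\text{whenever }z_n\to z\notin E\text{ and }U(z)>-\infty.\tag{15}$$

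### Step 5. Conclusion of (a)

The subharmonic functions $\frac1n\log|I_n|$ are locally uniformly bounded above. By (11) they are bounded at $0$. So they form a precompact family in $L^1_{\rm loc}$ [Hö, Theorem 4.1.9].

By (12) and (15), they converge to $U$ pointwise off $E$. Hence they converge in $L^1_{\rm loc}$ to a subharmonic function $u$ that equals $U$ a.e. Taking Laplacians gives $\mu(F_n)\to\nu$, with any remaining mass at $\infty$.

Equation (5) follows from Lemma 3 and the hypergeometric equation
$$\vartheta\prod_j(\vartheta+b_{j,n}-1)F_n=z(\vartheta-n)\prod_j(\vartheta+a_{j,n})F_n,\qquad\vartheta=z\,\frac{d}{dz}.$$

By (5), $u$ is locally Lipschitz off $\{0,1\}$. The function $U$ is upper semicontinuous, being an infimum of continuous functions. So $U\ge u>-\infty$ off $\{0,1\}$. Now (15) shows that no point of $\mathbb C\setminus E$ is a limit point of zeros.

### Step 6. Proof of (b)

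If the imaginary parts are linearly independent over $\mathbb Q$, then $\Lambda=\{0\}$ and non-resonance is automatic.

In general, fix a nonzero finite family $(c_m)$ and consider
$$S_n(\tau)=\sum_{m\in\Lambda}c_m\,e^{2\pi i\,m\cdot\lambda_n}\,e^{2\pi i\,m\cdot\tau}.$$
This trigonometric polynomial has a fixed spectrum, and its nonzero coefficients have modulus $e^{o(n)}$. Divide it by its largest coefficient, and call the result $\widehat S_n$.

The standard Remez-type sublevel estimate gives constants $C,\theta>0$, depending only on the spectrum, such that
$$\big|\{\tau\in[0,1]^{2d}:|\widehat S_n(\tau)|<\varepsilon\}\big|\le C\varepsilon^\theta.$$
Take $\varepsilon=e^{-\sqrt n}$. The Borel–Cantelli lemma gives $|S_n(\tau)|^{1/n}\to1$ for almost every $\tau$. There are only countably many families $(c_m)$, so (b) follows. ∎
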